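\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Pot}{\mathcal P}
\newcommand{\Rem}{\mathcal R}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\scrit}{s_{\textup{crit}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

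\title[Critical SNLS on $\T^d$]{Stochastic nonlinear Schr\"odinger
equations on tori at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stochastic nonlinear Schr\"odinger equations on rectangular tori
with additive and linear multiplicative noise. We prove that the defocusing
energy-critical equation is globally well-posed in $H^1(\T^d)$ in every
dimension $d\ge3$, for arbitrary data. For algebraic nonlinearities we also
prove local well-posedness in the scaling-critical Sobolev space whenever
its index is positive. The noise coefficient is only required to be
Hilbert--Schmidt with values in the space of the data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic nonlinear Schr\"odinger equations}
Let $\T^d=\prod_{j=1}^d\R/\alpha_j\Z$, $\alpha_j>0$, be a rectangular torus,
rational or not. This paper concerns the stochastic nonlinear Schr\"odinger
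equation (SNLS)
\begin{equation}\label{SNLS}
\begin{cases}
i\,du+\Delta u\,dt=F(u)\,dt+\sum_{j\ge0}(f_j+g_ju)\,d\beta_j,\\
u|_{t=0}=u_0\in H^s(\T^d),
\end{cases}
\qquad F(u)=\pm|u|^au,\quad a>0.
\end{equation}
Here $\beta_1,\beta_2,\dots$ are independent real Brownian motions with
respect to a filtration $\{\mathcal A_t\}$ satisfying the usual conditions,
and $\beta_0(t):=t$. The complex-valued functions $f_j$ and $g_j$ describe
the additive and the multiplicative noise, and the integrals are It\^o
integrals. The sign $+$ is called defocusing. The scaling-critical index is
$\scrit=\frac d2-\frac2a$, and the equation is energy-critical if
$\scrit=1$, that is, if $d\ge3$ and $a=\frac4{d-2}$.

Put $S(t)=e^{it\Delta}$ and $G(v)=(f_j+g_jv)_{j\ge0}$. We work with the mild
form of \eqref{SNLS},
\begin{equation}\label{mild}
u(t)=S(t)u_0-i\int_0^tS(t-t')F(u(t'))\,dt'+\Psi[G(u)](t),
\end{equation}
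where $\Psi[h](t):=-i\sum_{j\ge0}\int_0^tS(t-t')h_j(t')\,d\beta_j(t')$ is
the stochastic convolution.

On $\R^d$, the subcritical theory goes back to de Bouard and Debussche
\cite{dBD}. Critical problems were solved by Oh and Okamoto \cite{OO} for
additive noise and by Zhang \cite{Zhang} for multiplicative noise. On $\T^d$,
Cheung and Mosincat \cite{CM} treated both kinds of noise for
$a\in2\mathbb N$. They proved local well-posedness for $s>\scrit$, $s\ge0$,
and global well-posedness for the one-dimensional cubic and the defocusing
energy-subcritical equations. They also identified an obstacle at
$s=\scrit$: the spaces used in the deterministic theory are built on $U^2$
and $V^2$, and Brownian paths belong to $V^q$ only for $q>2$.

The closest critical result is due to Li, Okamoto and Tao \cite{LOT}. They
proved global well-posedness in $H^1(\T^3)$ for the defocusing quintic
equation with additive noise, and remarked that their method extends to
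$\T^4$. Liu and Xu \cite{LX} have since treated additive L\'evy noise on
$\T^3$. These proofs have two ingredients that are unavailable to us. The
first is that the additive stochastic convolution lies in $W^{1,r}$ for a
large $r$. A multiplicative convolution contains $\nabla u$, which is only
known to be square integrable. The second is the stability theory of the
deterministic equation. Without noise, the energy-critical problem was
solved for $d=3$ in \cite{HTT,IP}, for $d=4$ in \cite{KV,Yue}, and for
$d\ge5$ by Kwak and Kwon \cite{KK} (locally) and Kwak \cite{Kwak}
(globally). As explained in \cite{Kwak}, the stability theory known in high
dimensions is too weak for the usual perturbation arguments. The flow is not
even locally Lipschitz when $d\ge7$ \cite{KK}.

\subsection{Main results}
Our assumption on the noise is
\begin{equation}\tag{H$_s$}\label{H}
\sum_{j\ge0}\|f_j\|_{H^s}^2<\infty,\qquad
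\sum_{j\ge0}\|g_jv\|_{H^s}^2\le C\|v\|_{H^s}^2\quad\text{for all }v\in H^s.
\end{equation}
By the closed graph theorem, \eqref{H} says exactly that $G$ maps $H^s$
into $\ell^2H^s$.

In Section \ref{S2} we define a space $\Y^s_c(I)\subset C(I;H^s)$ based on
$V^q$ with $q>2$. Given a bounded stopping time $\tau$, a \emph{solution on
$[0,\tau]$} is an adapted process which almost surely belongs to
$\Y^s_c([0,\tau])$ and satisfies \eqref{mild} on $[0,\tau]$. A
\emph{global solution} is a solution on every $[0,T]$.

\begin{theorem}[Critical local well-posedness]\label{LWP}
Let $d,k\ge1$ be integers and let $a=2k$, with either sign in $F$. Let $s>0$
and $s\ge\scrit$, and assume \eqref{H}. For every $u_0\in H^s(\T^d)$ there
are an almost surely positive stopping time $\tau$ and a solution on
$[0,\tau]$. Solutions are pathwise unique. Moreover, if $u,v$ are solutions
on $[0,\tau]$, $\tau\le T$, whose $\Y^s([0,\tau])$-norms are at most $K$,
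then
\begin{equation}\label{Lip}
\EE\|u-v\|_{\Y^s([0,\tau])}^2\le C(K,T)\|u_0-v_0\|_{H^s}^2 .
\end{equation}
\end{theorem}

Our main result is global. It uses the functional
\[
\E(v)=1+\tfrac12\|v\|_{L^2}^2+\tfrac12\|\nabla v\|_{L^2}^2
+\tfrac1{a+2}\|v\|_{L^{a+2}}^{a+2}.
\]

\begin{theorem}[Global well-posedness up to the energy-critical power]
\label{GWP}
Let $d\ge3$ and $0<a\le\frac4{d-2}$. Let $F$ be defocusing, and assume
\textup{(H$_1$)}. For every $u_0\in H^1(\T^d)$, equation \eqref{SNLS} has a
pathwise unique global solution $u$. For every $T>0$ the following hold.

\smallskip\noindent\textup{(i)}
$\EE\sup_{t\le T}\E(u(t))^l\le C(l,T)\,\E(u_0)^l$ for all $l\ge2$.

\noindent\textup{(ii)} If $u_{0,n}\to u_0$ in $H^1$, the corresponding
solutions converge to $u$ in probability in $\Y^1([0,T])$, and hence in
$C([0,T];H^1)$.

\noindent\textup{(iii)} If $a$ is an even integer, $s>1$, $u_0\in H^s$ and
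\eqref{H} holds, then $u\in\Y^s_c([0,T])$ almost surely.
\end{theorem}

To our knowledge, the case $a=\frac4{d-2}$ of Theorem \ref{GWP} is new in
every dimension for multiplicative noise, and it is new for $d\ge5$ even for
additive noise. Theorem \ref{LWP} reaches the endpoint $s=\scrit$ for all
$(d,k)$ other than $(1,1)$, $(1,2)$ and $(2,1)$. In those three cases
$\scrit\le0$, and we make no claim at $s=0$.

\begin{remark}
After complex conjugation, the equations of \cite{CM} take the form
\eqref{SNLS}. The hypotheses made there imply \eqref{H}, by
\cite[Lemma 3.5]{CM} and the algebra property of $H^s$ for $s>\frac d2$.
They also force the $g_j$ to be continuous. For $d\ge3$, the second half of
(H$_1$) holds as soon as $\sum|g_j|^2\in L^\infty$ and
$\sum|\nabla g_j|^2\in L^{d/2}$, which allows discontinuous $g_j$.
\end{remark}

\begin{remark}
Theorem \ref{GWP} includes the Stratonovich noise
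$\sum_{j\ge1}g_ju\circ d\beta_j$. It corresponds to
$g_0=-\frac i2\sum_{j\ge1}g_j^2$, which is a multiplier of $H^1$ by
Lemma \ref{bdd} and the Leibniz rule.
\end{remark}

Let us describe the proofs and what they borrow. We first show that the
critical estimates survive when $V^2$ is replaced by $V^q$ with
$2<q<\frac{2(d+2)}d$. The $V^q$-norm is not square summable over frequency
cubes, so we keep the square function inside the $L^p$-norm. The central
estimate, Lemma \ref{pot}, is a $V^q$ version of the bilinear estimate of
Kwak and Kwon \cite{KK}, proved here with the strip decomposition of Herr,
Tataru and Tzvetkov \cite{HTT}. L\'epingle's inequality then puts the
stochastic convolution in the same space as the solution, so no extra
integrability is needed.

The main step towards Theorem \ref{GWP} is deterministic. Corollary
\ref{apriori} bounds a solution of the forced equation in terms of its
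$L^\infty_tH^1_x$-norm and the $q$-variation of the forcing. We take from
Kwak \cite{Kwak} the idea of replacing stability theory by weak limits of
rescaled solutions, which scatter in a weak sense. Euclidean frames and
extinction are used as in Ionescu and Pausader \cite{IP}, and finding a
bubble on each interval of a fixed space-time norm goes back to Bourgain
\cite{Bo}. We show that a single Lebesgue norm controls the solution in
every dimension. This lets us conclude by counting bubbles, in a way that
tolerates rough forcing. The only large-data result we use is the Euclidean
one, Theorem \ref{Euc}.

\subsection*{Organization of the paper}
Section \ref{S2} contains the function spaces and the nonlinear estimates,
and Section \ref{S3} treats the stochastic convolution. Theorem \ref{LWP} is
proved in Section \ref{S4} and Theorem \ref{GWP} in Section \ref{S5}.

\subsection*{Notations}
Constants may depend on the torus, the exponents and the noise coefficients.
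Further dependence is shown by subscripts. The letters $L,M,N,R$ denote
dyadic integers. Fix a smooth radial $\chi:\R^d\to[0,1]$ equal to $1$ for
$|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le N}$ have symbol
$\chi(\xi/N)$, and put $P_{\le1/2}=0$, $P_N=P_{\le N}-P_{\le N/2}$ and
$P_{>N}=1-P_{\le N}$. We write $u_N=P_Nu$. For a set $Q$ of frequencies,
$P_Q$ is the sharp projection. We abbreviate $L^p(I\times\T^d)$ to $L^p(I)$,
and $\jb{\cdot,\cdot}$ is the $L^2_x$ inner product. Finally,
\[
p_*=\tfrac{2(d+2)}d,\qquad \sigma(p)=\tfrac d2-\tfrac{d+2}p,\qquad
2^*=\tfrac{2d}{d-2}.
\]

\section{Spaces of bounded $q$-variation}\label{S2}

Fix $q\in(2,p_*)$. For a compact interval $I$ and a right-continuous
$u:I\to L^2$, let
\[
\Var_I(u)=\sup_{t_0<\dots<t_n\text{ in }I}
\Big(\sum_l\|S(-t_l)u(t_l)-S(-t_{l-1})u(t_{l-1})\|_{L^2}^q\Big)^{1/q}
\]
and $\|u\|_{V(I)}=\sup_I\|u(t)\|_{L^2}+\Var_I(u)$. For $s\in\R$ define
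\[
\|u\|_{\Y^s(I)}^2=\sum_NN^{2s}\|u_N\|_{V(I)}^2,\qquad
[u]_{s,I}^2=\sum_NN^{2s}\Var_I(u_N)^2,
\]
and $\Y^s_c(I)=\Y^s(I)\cap C(I;H^s)$. We use the following properties.

\begin{itemize}
\item[(Y1)] $\|u\|_{\Y^s(I)}\sim\|u(t)\|_{H^s}+[u]_{s,I}$ for each $t\in I$.
Fourier multipliers with bounded symbols are bounded on $V$ and on $\Y^s$,
and $P_{\le L}u\to u$ in $\Y^s$.
\item[(Y2)] If $I$ is divided into consecutive intervals $I_l$, then
$(\sum_l[u]_{s,I_l}^q)^{1/q}\le[u]_{s,I}\le\sum_l[u]_{s,I_l}$.
\item[(Y3)] The $\Y^s(I)$-norm is lower semicontinuous on $C(I;L^2)$, and an
element of $C(I;L^2)$ with finite norm lies in $\Y^s_c(I)$.
\item[(Y4)] If $u\in\Y^s_c$, then $[u]_{s,[t_0,t]}$ and
$\|u\|_{\Y^s([t_0,t])}$ are continuous in $t\ge t_0$.
\end{itemize}
The first three follow from the definitions, using Minkowski's inequality
and $q\ge2$ in (Y2). The last follows from the continuity of the
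$q$-variation of a continuous path \cite[Proposition 5.8]{FV} and dominated
convergence in $N$.

In the rest of this section $I=[t_0,t_1]$ has length at most $1$, and
functions on $I$ are extended by zero. Put
$\D f(t)=\int_{t_0}^tS(t-t')f(t')\,dt'$ and
\[
\|f\|_{\N^s(I)}=\sup\Big\{\Big|\int_I\jb{f,v}\,dt\Big|:
\|v\|_{\Y^{-s}(I)}\le1,\ v\text{ has bounded frequency support}\Big\}.
\]
By (Y1), $\|f\|_{\N^0}\les\|f\|_{L^1_tL^2_x}$ and
$\|f\|_{\N^1}\les\|f\|_{\N^0}+\|\nabla f\|_{\N^0}$.

\begin{lemma}[Linear estimate]\label{duh}
If $f\in L^1(I)$ and $\|f\|_{\N^s(I)}<\infty$, then $\D f\in\Y^s_c(I)$ and
$\|\D f\|_{\Y^s(I)}\les\|f\|_{\N^s(I)}$.
\end{lemma}

\begin{proof}
For each $N$ in a finite set, take disjoint half-open intervals
$I_{N,l}\subset I$ and put $h_{N,l}=\int_{I_{N,l}}S(-t)f_N\,dt$. Choose
$\psi_{N,l}$ with $\sum_l\|\psi_{N,l}\|_{L^2}^q\le1$ and
\[
\sum_l\jb{h_{N,l},\psi_{N,l}}=\|h_{N,l}\|_{\ell^{q'}_lL^2}
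\ge\|h_{N,l}\|_{\ell^q_lL^2}.
\]
The function $v^N=\sum_l\ind_{I_{N,l}}S(t)\psi_{N,l}$ has $V$-norm at most
$3$. Testing $f$ against $\sum_Nc_NN^sP_Nv^N$ with $\|c\|_{\ell^2}\le1$
bounds $[\D f]_{s,I}$. Now use (Y1) and the continuity of each $P_N\D f$.
\end{proof}

The scale-invariant Strichartz estimate of Bourgain and Demeter \cite{BD}
and Killip and Vi\c san \cite{KV}, combined with Galilean invariance, states
that
\begin{equation}\label{BD}
\|S(t)P_Qf\|_{L^p(I)}\les_pR^{\sigma(p)}\|P_Qf\|_{L^2},\qquad p>p_*,
\end{equation}
whenever $Q$ lies in a cube of side $R$.

\begin{lemma}[Strichartz estimates]\label{str}
Let $p_*<p<\infty$. There is $\kappa>0$ with the following property. Let
$0<\theta\le1$, and let $\{Q\}$ be disjoint sets of frequencies, each
contained in a cube of side $R$ and having $O(\theta R^d)$ elements. Then
\begin{equation}\label{sq}
\Big\|\Big(\sum_Q|P_Qu|^2\Big)^{1/2}\Big\|_{L^p(I)}
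\les\theta^\kappa R^{\sigma(p)}\|u\|_{V(I)}.
\end{equation}
Moreover, $\|u\|_{L^p(I)}\les\|u\|_{\Y^{\sigma(p)}(I)}$, and
\begin{equation}\label{mod}
\|u(t+\tau)-S(\tau)u(t)\|_{L^p_t(\R;L^2_x)}\les|\tau|^{1/p}\|u\|_{V(I)},
\qquad\tau\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Interpolate \eqref{BD}, at an exponent in $(p_*,p)$, with
$\|S(t)P_Qf\|_{L^\infty}\les(\theta R^d)^{1/2}\|P_Qf\|_{L^2}$. Minkowski's
inequality then gives \eqref{sq} for $u=S(t)f$. Now let $\|u\|_V=1$. By
\cite[Proposition 2.5]{HHK}, we can write $S(-t)u=\sum_{n\ge0}\phi_n$, where
$\phi_n$ is a step function with $O(2^{nq})$ steps and
$\|\phi_n\|_{L^\infty_tL^2_x}\les2^{-n}$. Summing $p$-th powers over the
steps, we see that $\phi_n$ contributes
$O(\theta^\kappa R^{\sigma(p)}2^{-n(1-q/p)})$ to \eqref{sq}. This is
summable because $q<p$.

The second claim follows from \eqref{sq} and the Littlewood--Paley
inequality. For \eqref{mod}, write the integral over $\R$ as an integral
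over $t\in[0,|\tau|]$ of a sum over $t+\tau\Z$. Each sum is $O(\|u\|_V^p)$.
\end{proof}

We now fix the exponents. Let $s_0\in(0,\frac d2)$ satisfy $s_0\ge\scrit$.
There are two settings:
\begin{itemize}
\item[(A)] $a=2k$ and $s\ge s_0$. This covers Theorem \ref{LWP}.
\item[(E)] $d\ge3$, $0<a\le\frac4{d-2}$ and $s=s_0=1$.
\end{itemize}
Define $\rho>p_*$ by $\sigma(\rho)=s_0$. For $m\in(p_*,\rho)$ put
\[
b=\tfrac13\min(1,a),\qquad\nu=\tfrac2{d+2}-\tfrac a\rho,\qquad
\gamma=s_0-\sigma(m),\qquad\tfrac1r=\tfrac bm+\tfrac{a-b}\rho+\nu .
\]
Here $\nu\ge0$, with equality exactly when $s_0=\scrit$. As
$m\uparrow\rho$, we have $\gamma\downarrow0$ and $r\uparrow\frac{d+2}2$. Fix
$m$ so that $\gamma<\frac2m$ and $r>1$, and so that $r>2$ if $d\ge3$. From
now on $p$ is defined by $\frac2p+\frac1r=1$. A computation gives
$\sigma:=\sigma(p)=\frac12b\gamma>0$. Set
\[
\|u\|_{Z(I)}:=\|u\|_{\Y^{s_0}(I)}^{1/3}\|u\|_{L^\rho(I)}^{2/3},
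\qquad\text{so that}\qquad
\|u\|_{L^\rho}\les\|u\|_Z\les\|u\|_{\Y^{s_0}}.
\]
For a function $A$ on $\R\times\T^d$, let
$\delta_{\tau,y}A=A(\cdot+\tau,\cdot+y)-A$ and
\[
\|A\|_{\Pot}=\|A\|_{L^r}+\sup_{(\tau,y)\ne0}
(|\tau|^{1/2}+|y|)^{-2\sigma}\|\delta_{\tau,y}A\|_{L^r}.
\]

\begin{lemma}[Potential estimate]\label{pot}
Let $\tilde w$ denote $w$ or $\overline w$. There is $\kappa>0$ such that
\begin{equation}\label{dyad}
\Big|\int_I\jb{A_R\tilde w_N,v_M}\,dt\Big|\les
\Big(\frac{N\wedge M}{N\vee M}\Big)^{\sigma}
\Big(\frac1R+\frac R{N\vee M}\Big)^\kappa
\|A\|_\Pot\|w_N\|_{V(I)}\|v_M\|_{V(I)},
\end{equation}
and the integral vanishes unless $R\les N\vee M$. Consequently, if $r\ge2$
or $w$ has bounded frequency support, then
\begin{equation}\label{potsum}
\|A\tilde w\|_{\N^0(I)}\les\|A\|_\Pot\|w\|_{\Y^0(I)}.
\end{equation}
\end{lemma}

\begin{proof}
The vanishing is clear from the frequency supports. Normalize the three
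norms in \eqref{dyad} to be $1$. The kernel of $P_R$ has mean zero for
$R\ge2$, so $\|A_R\|_{L^r}\les R^{-2\sigma}$ for all $R$.

\smallskip\noindent\textbf{Case 1:} $R\sim N\vee M$. H\"older's inequality
and Lemma \ref{str} give the bound $R^{-2\sigma}N^\sigma M^\sigma$, as
required.

\smallskip\noindent\textbf{Case 2:} $R\ll N\vee M$. We may assume $N\sim M$.
Put $\mu=R^{3/2}N^{1/2}$. Take $\zeta\in\mathcal S(\R)$ with $\int\zeta=1$
and $\widehat\zeta$ supported in $[-1,1]$, and define
\[
A^\flat(t)=\int\mu\zeta(\mu\tau)A_R(t-\tau)\,d\tau,\qquad
w^\flat(t)=\int\mu\zeta(\mu\tau)S(\tau)w_N(t-\tau)\,d\tau .
\]
Define $v^\flat$ from $v_M$ in the same way as $w^\flat$. By Minkowski's
inequality, $w^\flat$ and $v^\flat$ satisfy \eqref{sq} on $\R\times\T^d$,
with right-hand side $\theta^\kappa R^\sigma$.

Partition the frequencies into cubes $Q$ of side $R$, and let
$\|\cdot\|_*$ be the left-hand side of \eqref{sq} for this partition, taken
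over $\R\times\T^d$. In our integral each cube interacts with $O(1)$ cubes.
By the Cauchy--Schwarz inequality in $Q$ and H\"older's inequality, the
trilinear form is bounded by the $L^r$-norm of its first factor times the
$*$-norms of the other two. By the definition of $\Pot$,
\[
\|A_R-A^\flat\|_{L^r}\les\mu^{-\sigma}=R^{-2\sigma}(R/N)^{\sigma/2}.
\]
By Bernstein's inequality on each cube and \eqref{mod},
\[
\|w_N-w^\flat\|_*+\|v_M-v^\flat\|_*\les R^{\frac d2-\frac dp}\mu^{-\frac1p}
=R^\sigma(R/N)^{\frac1{2p}}.
\]
It therefore suffices to estimate
$\int_\R\jb{A^\flat\widetilde{w^\flat},v^\flat}\,dt$.

The time frequencies of $A^\flat$, $S(-t)w^\flat$ and $S(-t)v^\flat$ lie in
$[-\mu,\mu]$. Let $\xi$ and $\xi'$ be interacting spatial frequencies of
$w^\flat$ and $v^\flat$. If $\tilde w=\overline w$, then
$|\xi|^2+|\xi'|^2\le3\mu\ll N^2$. This is impossible, so the integral is
zero. If $\tilde w=w$, then $\big||\xi|^2-|\xi'|^2\big|\le3\mu$, and so
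\[
\big||\xi|-|\xi'|\big|\les W:=\max(1,\mu/N).
\]
Cut each cube by the shells $lW\le|\xi|<(l+1)W$. Each piece interacts with
$O(1)$ pieces. On each relevant cube some coordinate satisfies
$|\xi_i|\gtrsim N$, so a line in that direction meets a piece in $O(W)$
lattice points. Hence each piece has $O(WR^{d-1})$ elements. By \eqref{sq}
with $\theta=W/R=\max(R^{-1},(R/N)^{1/2})$, the integral is
$O(\theta^{2\kappa})$. This proves \eqref{dyad}, with a smaller $\kappa$.

\smallskip
The sum of $(R^{-1}+R/(N\vee M))^\kappa$ over $R\les N\vee M$ is $O(1)$.
Schur's test in $N,M$ now gives \eqref{potsum}. The hypothesis on $r$ or $w$
only ensures that the decomposition of $A\tilde w$ converges in $L^1$.
\end{proof}

\begin{lemma}\label{coef}
Let $H:\mathbb C\to\mathbb C$ be positively homogeneous of degree $a$ and
smooth away from $0$. Then
$\|\ind_IH(u)\|_\Pot\les|I|^\nu\|u\|_{Z(I)}^a$. If $a=2k$, then also
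$\|\ind_I\tilde u_1\cdots\tilde u_{2k}\|_\Pot\les\prod_j\|u_j\|_{Z(I)}$.
\end{lemma}

\begin{proof}
Let $h=|\tau|^{1/2}+|y|$. We first show that
\begin{equation}\label{diff}
\|u\|_{L^m}+h^{-\gamma}\|\delta_{\tau,y}u\|_{L^m}\les\|u\|_{\Y^{s_0}(I)}.
\end{equation}
Normalize the right-hand side to be $1$. Lemma \ref{str} gives
$\|u_N\|_{L^m}\les N^{-\gamma}$. This controls the first term and the
frequencies $N\ge h^{-1}$ in the second. For $N<h^{-1}$, let $T_y$ be
translation by $y$ and write
\[
\delta_{\tau,y}u_N(t)=T_y\big(u_N(t+\tau)-S(\tau)u_N(t)\big)
+(T_yS(\tau)-1)u_N(t).
\]
By Bernstein's inequality and \eqref{mod}, the first summand is
$O(N^{-\gamma}(Nh)^{2/m})$ in $L^m$. The multiplier in the second has size
$O(Nh)$, so that summand is $O(N^{-\gamma}Nh)$. Since $\gamma<\frac2m<1$,
summing over $N$ gives \eqref{diff}.

For $0<\eps\le\min(1,a)$ we have
\begin{equation}\label{hold}
|H(z)-H(z')|\les|z-z'|^\eps(|z|+|z'|)^{a-\eps}.
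\end{equation}
Take $\eps=b$. The support of $\delta_{\tau,y}H(u)$ has measure $O(|I|)$, so
the definition of $r$ gives
\[
\|\delta_{\tau,y}H(u)\|_{L^r}\les|I|^\nu\|\delta_{\tau,y}u\|_{L^m}^b
\|u\|_{L^\rho}^{a-b}
\les h^{2\sigma}|I|^\nu\|u\|_{\Y^{s_0}}^b\|u\|_{L^\rho}^{a-b}.
\]
The norm $\|H(u)\|_{L^r}$ is bounded in the same way, and the first claim
follows since $b\le\frac a3$. For the second, where $b=\frac13$, let the
difference fall on one factor at a time. Then use
$|\delta_{\tau,y}u_j|\le|\delta_{\tau,y}u_j|^b
(|u_j|+|u_j(\cdot+\tau,\cdot+y)|)^{1-b}$ and the same H\"older inequality.
\end{proof}

\begin{lemma}[Algebraic nonlinearities]\label{alg}
In setting \textup{(A)},
\[
\|\tilde u_1\cdots\tilde u_{2k+1}\|_{\N^s(I)}
\les\sum_i\|u_i\|_{\Y^s(I)}\prod_{j\ne i}\|u_j\|_{Z(I)}.
\]
\end{lemma}

\begin{proof}
Put $A_{i,N}=\prod_{j<i}P_{\le N/2}\tilde u_j\prod_{j>i}P_{\le N}\tilde u_j$.
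The product equals $\sum_N\sum_iA_{i,N}P_N\tilde u_i$, and the series
converges in $L^1$ because $\rho\ge2k+1$. The $N$-th term has frequencies
$O(N)$. By Lemmas \ref{pot} and \ref{coef}, the pairing with $v$ is at most
a constant times
\[
\sum_i\Big(\prod_{j\ne i}\|u_j\|_Z\Big)\sum_{M\les N}\|P_Nu_i\|_V\|v_M\|_V.
\]
Since $s>0$, Schur's test finishes the proof.
\end{proof}

Write $F'(u)w=F_z(u)w+F_{\bar z}(u)\overline w$ for the real derivative of
$F$.

\begin{lemma}[Estimates in the energy space]\label{en}
In setting \textup{(E)},
\begin{equation}\label{nl}
\|F'(u)w\|_{\N^0(I)}\les|I|^\nu\|u\|_{Z(I)}^a\|w\|_{\Y^0(I)},\qquad
\|F(u)\|_{\N^1(I)}\les|I|^\nu\|u\|_{Z(I)}^a\|u\|_{\Y^1(I)}.
\end{equation}
Let $\eps_0=\min(a,\frac15)$. If $\|u\|_{\Y^1},\|v\|_{\Y^1}\le K$, then for
every $L$,
\begin{equation}\label{rem}
\|(F'(v)-F'(u))\nabla u\|_{\N^0(I)}\les_K\Rem_L(u,v):=
\|P_{>L}u\|_{\Y^1(I)}+L^{d/2}\|u-v\|_{L^\infty_tL^2_x}^{\eps_0}.
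\end{equation}
\end{lemma}

\begin{proof}
Lemmas \ref{pot} and \ref{coef} give the first bound in \eqref{nl}. The
second follows from $(1+a)F(u)=F'(u)u$ and $\nabla F(u)=F'(u)\nabla u$. In
\eqref{rem}, apply \eqref{nl} to the part containing $\nabla P_{>L}u$. The
other part has $L^1_tL^2_x$-norm $\les_KL^{d/2}\|F'(v)-F'(u)\|_{L^2(I)}$.
Now use \eqref{hold} and H\"older's inequality, noting that
$\frac{\eps_0}2+\frac a\rho\le\frac1{10}+\frac25=\frac12$.
\end{proof}

\section{The stochastic convolution}\label{S3}

We need L\'epingle's inequality \cite{Lep} in the Hilbert-valued form of
Pisier and Xu \cite{PX}. Since $q>2$, every continuous square-integrable
martingale $X$ with values in a Hilbert space and with $X_0=0$ satisfies
\begin{equation}\label{lep}
\EE\sup_{0\le t_0<\dots<t_n\le T}
\Big(\sum_l\|X_{t_l}-X_{t_{l-1}}\|^q\Big)^{2/q}\les_q\EE\|X_T\|^2.
\end{equation}
The continuous-time statement follows from the discrete one by monotone
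convergence.

\begin{lemma}\label{conv}
Let $h$ be progressively measurable and almost surely in
$L^2([0,T];\ell^2H^s)$. Then $\Psi[h]\in\Y^s_c([0,T])$ almost surely. For
every stopping time $\tau\le T$,
\[
\EE\|\Psi[h]\|_{\Y^s([0,\tau])}^2\les(1+T)\,
\EE\int_0^\tau\|h(t)\|_{\ell^2H^s}^2\,dt.
\]
\end{lemma}

\begin{proof}
The term $j=0$ has norm $\les\int_0^\tau\|h_0\|_{H^s}dt$, by Minkowski's
inequality. For the other terms, apply \eqref{lep} and the It\^o isometry to
\[
X^N_t=\sum_{j\ge1}\int_0^{t\wedge\tau}S(-t')P_Nh_j(t')\,d\beta_j(t').
\]
Multiply by $N^{2s}$ and sum over $N$. The first assertion follows by
localization and the continuity of each $X^N$.
\end{proof}

\begin{lemma}\label{bdd}
If \eqref{H} holds for some $s\ge0$, then $\sum_j|g_j|^2\in L^\infty$. In
particular, $G$ is Lipschitz from $L^2$ to $\ell^2L^2$.
\end{lemma}

\begin{proof}
Apply \eqref{H} to $e^{i\xi\cdot x}v$, where $v$ is a trigonometric
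polynomial. Divide by $|\xi|^{2s}$ and let $|\xi|\to\infty$. Fatou's lemma
gives $\int\sum_j|g_j|^2|v|^2\le C\int|v|^2$, and the claim follows by
density.
\end{proof}

\section{Local well-posedness}\label{S4}

\subsection{NLS with a prescribed forcing}
Given $I=[t_0,t_1]$ and $z\in\Y^s_c(I)$, we look for $u\in\Y^s_c(I)$ with
\begin{equation}\label{forced}
u=z-i\D F(u).
\end{equation}
On a subinterval $J=[t',t'']$, a solution again solves \eqref{forced}, with
$z$ replaced by $z+S(t-t')(u(t')-z(t'))$. This replacement leaves
$[z]_{s,J}$ unchanged. If $|J|\le1$, it follows that
\begin{equation}\label{restart}
\|u\|_{\Y^s(J)}\les\|u(t')\|_{H^s}+[z]_{s,J}+\|F(u)\|_{\N^s(J)},
\end{equation}
and the same holds for differences of solutions.

\begin{lemma}[Differences]\label{stab}
Let $|I|\le T$. Let $u,v$ solve \eqref{forced} with forcings $z,z'$, and
suppose that their $\Y^s(I)$-norms are at most $K$. In setting \textup{(A)},
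\begin{equation}\label{stabA}
\|u-v\|_{\Y^s}\les_{K,T}\|z-z'\|_{\Y^s},\qquad
\|u\|_{\Y^s}\le C(\|u\|_{\Y^{s_0}},T)\|z\|_{\Y^s}.
\end{equation}
In setting \textup{(E)}, for every $L$,
\begin{equation}\label{stabE}
\|u-v\|_{\Y^0}\les_{K,T}\|z-z'\|_{\Y^0},\qquad
\|u-v\|_{\Y^1}\les_{K,T}\|z-z'\|_{\Y^1}+\Rem_L(u,v).
\end{equation}
In particular, solutions of \eqref{forced} are unique.
\end{lemma}

\begin{proof}
Given $\eta\in(0,1)$, Lemma \ref{str} lets us divide $I$ into at most
$C(K,T,\eta)$ intervals $J$ of length at most $1$, on which $u$ and $v$ have
$L^\rho$-norm at most $\eta$. Put $w=u-v$. In setting (A), Lemma \ref{alg}
gives $\|F(u)-F(v)\|_{\N^s(J)}\les_K\eta^{2/3}\|w\|_{\Y^s(J)}$. In setting
(E), we write
\begin{align*}
F(u)-F(v)&=\int_0^1F'(v+\theta w)w\,d\theta,\\
\nabla(F(u)-F(v))&=F'(v)\nabla w+(F'(u)-F'(v))\nabla u.
\end{align*}
By Lemma \ref{en}, these have $\N^0(J)$-norms
$\les_K\eta^{2a/3}\|w\|_{\Y^0(J)}$ and
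$\les_K\eta^{2a/3}\|w\|_{\Y^1(J)}+\Rem_L(u,v)$, respectively. For small
$\eta=\eta(K)$ the terms containing $w$ can be absorbed in \eqref{restart}.
We then iterate over the intervals, using (Y2). The second bound in
\eqref{stabA} follows in the same way from
$\|F(u)\|_{\N^s}\les\|u\|_Z^{2k}\|u\|_{\Y^s}$. In that case $\eta$ and the
number of intervals depend only on $\|u\|_{\Y^{s_0}}$ and $T$.
\end{proof}

\begin{proposition}[Existence]\label{exist}
\textup{(i)} In setting \textup{(A)}, for each $K$ there is $\eta\in(0,1)$
with the following property. If $|I|\le1$, $\|z\|_{\Y^s(I)}\le K$ and
$\|z\|_{L^\rho(I)}\le\eta$, then the Picard iterates for \eqref{forced}
converge to a solution with $\|u\|_{\Y^s(I)}\le K+1$.

\noindent\textup{(ii)} In either setting, let $z\in\Y^s_c([0,T])$ for all
$T$. Then \eqref{forced} has a maximal solution on an interval $[0,\tau^*)$
with $\tau^*>0$. If $\tau^*<\infty$, then $\|u\|_{\Y^s([0,t])}\to\infty$ as
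$t\uparrow\tau^*$.

\noindent\textup{(iii)} In setting \textup{(E)}, if $z$ is an adapted
process, then $\tau^*$ is a stopping time and $u$ is adapted.
\end{proposition}

\begin{proof}
Let $\mathcal B=\{u\in\Y^s_c(I):\|u-z\|_{\Y^s(I)}\le\eta\}$.

(i) On $\mathcal B$ we have $\|u\|_Z\les_K\eta^{2/3}$. By Lemmas \ref{duh}
and \ref{alg}, $\|\D F(u)\|_{\Y^s}\les_K\eta^{4/3}$, and $\D F$ has
Lipschitz constant $O_K(\eta^{2/3})$. So $u\mapsto z-i\D F(u)$ is a
contraction of $\mathcal B$ for small $\eta$.

(ii) In setting (A), local existence follows from (i). In setting (E) we
contract at lower regularity, as in \cite{KK}. By (Y3), $\mathcal B$ is
complete for the $\Y^0$-metric. Let $K=\|z\|_{\Y^1([0,1])}+1$. Given
$\eta\in(0,1)$, choose $L$ with $\|P_{>L}z\|_{\Y^1([0,1])}\le\eta$, and let
$I=[0,t_1]$ be so short that $\|z\|_{L^\rho(I)}\le\eta$. For
$u\in\mathcal B$, split the last factor in $F'(u)u$ and $F'(u)\nabla u$
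according to $u=(u-P_{\le L}z)+P_{\le L}z$. Estimate the first part by
\eqref{nl} and the second in $L^1_tL^2_x$, using
$\|F'(u)\|_{L^2(I)}\les_K1$. This gives
\[
\|\D F(u)\|_{\Y^1(I)}\les_K\eta^{1+2a/3}+L^{d/2}|I|^{1/2}.
\]
By \eqref{nl}, the Lipschitz constant of $\D F$ in $\Y^0$ is
$O_K(\eta^{2a/3})$. Taking $\eta$ small and then $|I|$ small yields a
contraction.

Suppose that $\tau^*<\infty$ and that the norm stays bounded. Each
$S(-t)u_N$ has finite $q$-variation on $[0,\tau^*)$, and hence a limit at
$\tau^*$. By monotone convergence $u$ extends to an element of
$\Y^s_c([0,\tau^*])$. Restarting at $\tau^*$ contradicts maximality.

(iii) Let $\mathcal O_{t,K}$ be the set of $z\in C([0,t];H^1)$ that admit a
solution with $\|u\|_{\Y^1([0,t])}\le K$. Suppose that
$z_n\in\mathcal O_{t,K}$ and $z_n\to z$ in $C([0,t];H^1)$. The functions
$u_n-z_n$ are bounded in $L^\infty_tH^1_x$ and uniformly Lipschitz in
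$H^{-1}$. So a subsequence of $u_n$ converges in $C([0,t];L^2)$, and by
interpolation in $C([0,t];L^{a+1})$. By (Y3), the limit has norm at most $K$
and is the unique solution with forcing $z$. Thus $\mathcal O_{t,K}$ is
closed, and $z\mapsto u$ is continuous from it to $C([0,t];L^2)$. Since
$\{\tau^*>t\}=\bigcup_{K\in\mathbb N}\{z|_{[0,t]}\in\mathcal O_{t,K}\}$,
both claims follow.
\end{proof}

\subsection{SNLS at the critical regularity}

\begin{proof}[Proof of Theorem \ref{LWP}]
Let $u,v$ be as in \eqref{Lip}, and put
$y(t)=\EE\|u-v\|_{\Y^s([0,t\wedge\tau])}^2$. By \eqref{stabA}, Lemma
\ref{conv} and \eqref{H},
\[
y(t)\les_{K,T}\|u_0-v_0\|_{H^s}^2+\int_0^ty(t')\,dt'.
\]
Gronwall's inequality gives \eqref{Lip}. Pathwise uniqueness follows by
stopping when one of the two norms reaches $K$, using (Y4), and letting
$K\to\infty$.

For existence, let $K=\|S(t)u_0\|_{\Y^s([0,1])}+1$ and take $\eta$ from
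Proposition \ref{exist}(i). Choose $\eps\in(0,1)$ so that
$\|w\|_{\Y^s}\le\eps$ implies $\|w\|_{L^\rho}\le\eta/2$. Let $T\le1$ satisfy
$\|S(t)u_0\|_{L^\rho([0,T])}\le\eta/2$. We iterate in the noise, starting
from $\Psi^0=0$ and $\tau_0=T$. Suppose that
$\|\Psi^n\|_{\Y^s([0,\tau_n])}\le\eps$. Let $u^n$ solve \eqref{forced} on
$[0,\tau_n]$ with $z=S(t)u_0+\Psi^n$. It is adapted, being a limit of Picard
iterates. Put
\[
\Psi^{n+1}=\Psi[\ind_{[0,\tau_n]}G(u^n)],\qquad
\tau_{n+1}=\tau_n\wedge\inf\{t:\|\Psi^{n+1}\|_{\Y^s([0,t])}\ge\eps\}.
\]
By (Y4), each $\tau_n$ is an almost surely positive stopping time. Let
$D_n=\|\Psi^{n+1}-\Psi^n\|_{\Y^s([0,\tau_n])}$. Lemma \ref{conv} and
\eqref{stabA} give $\EE D_0^2<\infty$ and $\EE D_n^2\le C_KT\,\EE D_{n-1}^2$.
Choose $T$ so that also $C_KT\le\frac14$. Then $\sum_nD_n\in L^2(\Omega)$.

We claim that the stopping time $\tau=\inf_n\tau_n$ is almost surely
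positive. For almost every $\omega$ there is $n_0$ with
$\sum_{n\ge n_0}D_n<\eps/2$. There is also $t_*\in(0,\tau_{n_0}]$ with
$\|\Psi^{n_0}\|_{\Y^s([0,t_*])}<\eps/2$. If $n\ge n_0$ and $\tau_n\ge t_*$,
then $\|\Psi^{n+1}\|_{\Y^s([0,t_*])}<\eps$, and so $\tau_{n+1}\ge t_*$. By
induction, $\tau\ge t_*$.

The sequences $\Psi^n$ and $u^n$ converge in $\Y^s([0,\tau])$, almost surely
and in mean square. By Lemmas \ref{alg} and \ref{conv}, the limit of $u^n$
solves \eqref{mild}.
\end{proof}

\section{Global well-posedness}\label{S5}

Throughout this section we are in setting (E) and $F$ is defocusing. Thus
$\rho=\frac{2(d+2)}{d-2}$.

\subsection{NLS with a prescribed forcing}
Our aim is the following bound.

\begin{proposition}\label{main}
For every $B\ge1$ there are $\delta\in(0,1)$ and $\Lambda<\infty$ with the
following property. If $u\in\Y^1_c(I)$ solves \eqref{forced} and
\[
\sup_{t\in I}\|u(t)\|_{H^1}\le B,\qquad|I|\le\delta,\qquad[z]_{1,I}\le\delta,
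\]
then $\|u\|_{\Y^1(I)}\le\Lambda$.
\end{proposition}

We use the Euclidean theorem of Colliander, Keel, Staffilani, Takaoka and
Tao ($d=3$), Ryckman and Vi\c san ($d=4$), and Vi\c san ($d\ge5$).

\begin{theorem}[\cite{CKSTT,RV,Visan}]\label{Euc}
Let $a=\frac4{d-2}$ and $W_0\in\dot H^1(\R^d)$ with
$\|\nabla W_0\|_{L^2}\le B$. The equation $i\partial_tW+\Delta W=|W|^aW$ has
a solution $W\in C(\R;\dot H^1)$ with $W(0)=W_0$, with conserved energy, and
with $\|W\|_{L^\rho(\R\times\R^d)}\le\Lambda_0(B)$. Moreover,
$e^{-it\Delta}W(t)$ converges in $\dot H^1$ as $t\to-\infty$.
\end{theorem}

We also need two lemmas. The first is proved by the level-set argument of
G\'erard, Meyer and Oru \cite{GMO}.

\begin{lemma}[Concentration]\label{bubble}
Let $|J|\le1$, $\|u\|_{\Y^1(J)}\le K$ and $\|u\|_{L^\rho(J)}\ge\eta>0$. Then
there are $c=c(K,\eta)>0$, $N$ and $(t,x)\in J\times\T^d$ such that
$N^2|J|\ge c$ and $|u_N(t,x)|\ge cN^{\frac{d-2}2}$.
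\end{lemma}

\begin{proof}
By Bernstein's inequality, $|P_{\le L}u|\le\frac12\lambda_L$ with
$\lambda_L=C_KL^{(d-2)/2}$. So the set $\{|u|>\lambda_L\}$ has measure
$\les\lambda_L^{-m}\|P_{>L}u\|_{L^m}^m$. Since
$\frac{d-2}2(\rho-m)=\gamma m$, Young's inequality for sequences gives
\[
\eta^\rho\les_K\|u\|_{L^m}^m+\sum_LL^{\gamma m}\|P_{>L}u\|_{L^m}^m
\les\sum_N\big(N^\gamma\|u_N\|_{L^m}\big)^m.
\]
By Lemma \ref{str}, $\sum_N(N^\gamma\|u_N\|_{L^m})^2\les K^2$. As $m>2$,
some $N$ satisfies $N^\gamma\|u_N\|_{L^m(J)}\gtrsim_{K,\eta}1$. Bernstein's
inequality bounds this quantity by $CK(N^2|J|)^{1/m}$. Interpolation with
Lemma \ref{str} at an exponent $m_0\in(p_*,m)$ bounds it by
$C_K(N^{-(d-2)/2}\|u_N\|_{L^\infty(J)})^{1-m_0/m}$. Both claims follow.
\end{proof}

For $\psi\in\mathcal S(\R^d)$ and $x_0\in\T^d$, let $\Pi_{N,x_0}\psi$ be the
periodization of $N^{d/2}\psi(N(\cdot-x_0))$. By Poisson summation,
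$S(t)\Pi_{N,x_0}=\Pi_{N,x_0}e^{iN^2t\Delta}$, and
$\|\Pi_{N,x_0}\psi\|_{L^2(\T^d)}\to\|\psi\|_{L^2(\R^d)}$ as $N\to\infty$.

\begin{lemma}[Extinction]\label{ext}
If $\widehat\psi\in C_c^\infty(\R^d)$ and $0<|t|\le1$, then
\[
\|S(t)\Pi_{N,x_0}\psi\|_{L^\infty}\les_\psi
N^{d/2}\big(|t|^{1/2}+(N^2|t|)^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
The function is a constant multiple of
$N^{-d/2}\sum_\xi\widehat\psi(\xi/N)e^{i((x-x_0)\cdot\xi-t|\xi|^2)}$. By van
der Corput's second derivative test \cite[Theorem 2.2]{GK}, the sum of
$e^{i(y\xi_1-t\xi_1^2)}$ over $O(N)$ consecutive values of $\xi_1$ is
$O(N|t|^{1/2}+|t|^{-1/2})$, uniformly in $y$. Sum by parts in $\xi_1$, and
sum trivially over the $O(N^{d-1})$ values of the other variables.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
For $J=[t',t'']\subset I$ and $t\in J$, let $y(t)=\|u\|_{\Y^1([t',t])}$. By
\eqref{restart} and \eqref{nl},
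\[
y(t)\les B+|J|^\nu\|u\|_{L^\rho([t',t])}^{2a/3}\,y(t)^{1+a/3}
\les B+|J|^\nu y(t)^{1+a}.
\]
Also, $y$ is continuous and $y(t')\les B$. If $a<\frac4{d-2}$, then $\nu>0$
and a continuity argument finishes the proof. From now on
$a=\frac4{d-2}$. The same argument gives $\eta=\eta(B)>0$ such that
\begin{equation}\label{boot}
\|u\|_{L^\rho(J)}\le\eta\quad\Longrightarrow\quad\|u\|_{\Y^1(J)}\les B.
\end{equation}
By (Y2), it suffices to bound $\|u\|_{L^\rho(I)}$.

Suppose that no $\delta$ yields such a bound, and fix an integer $j_*$.
After shortening and translating intervals, we find solutions $u_n$ on
intervals $I_n$ with left endpoint $0$ such that
\[
\sup_{I_n}\|u_n\|_{H^1}\le B,\qquad|I_n|\to0,\qquad[z_n]_{1,I_n}\to0,
\]
and $I_n$ is the union of consecutive intervals $I_n^1,\dots,I_n^{j_*}$ with
$\|u_n\|_{L^\rho(I_n^j)}=\eta$. We shall show that $j_*\le C(B)$, which is a
contradiction. We pass to subsequences freely. The positive constants
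$c,c_1,c_2$ below depend on $B$ but not on $j_*$.

By \eqref{boot}, $\|u_n\|_{\Y^1(I_n)}\les j_*B$. By \eqref{boot} and Lemma
\ref{bubble}, for each $j$ there is a \emph{frame}
$(N_n^j,t_n^j,x_n^j)_n$ with $t_n^j\in I_n^j$ and
\begin{equation}\label{frame}
(N_n^j)^2|I_n^j|\ge c,\qquad
|P_{N_n^j}u_n(t_n^j,x_n^j)|\ge c\,(N_n^j)^{\frac{d-2}2}.
\end{equation}
In particular $N_n^j\to\infty$. In Steps 1--3 we fix $j$ and drop it from
the frame.

\smallskip\noindent\textbf{Step 1: the Euclidean limit.}
Extend $u_n$ to $\R$ by the linear flow, and let
\[
u_n^\circ(t)=S(t)u_n(0)-i\int_0^tS(t-t')\ind_{I_n}F(u_n)\,dt'.
\]
Then $\|u_n-u_n^\circ\|_{L^\infty(\R;H^1)}\les[z_n]_{1,I_n}\to0$. On
$\R\times\R^d$ define
\[
U_n(t,x)=N_n^{-\frac{d-2}2}u_n(t_n+N_n^{-2}t,\,x_n+N_n^{-1}x),
\]
and define $U_n^\circ$ likewise. On every period cell,
$\|\nabla U_n(t)\|_{L^2}\le B$ and $\|U_n(t)\|_{L^{2^*}}\les B$. The
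intervals $N_n^2(I_n-t_n)$ and $N_n^2(I_n^j-t_n)$ converge to closed,
possibly unbounded intervals $\mathcal I\supset\mathcal J\ni0$, and
$|\mathcal J|\ge c$.

The sequence $U_n^\circ$ is bounded in $L^\infty_tH^1_{\rm loc}$, and
$\partial_tU_n^\circ$ is bounded in $L^\infty_tH^{-1}_{\rm loc}$. By the
Rellich and Arzel\`a--Ascoli theorems, $U_n^\circ$ and $U_n$ converge to a
function $U$ in $C_{\rm loc}(\R;L^2_{\rm loc})$. For every $t$ we have
$U(t)\in\dot H^1$ and $\|\nabla U(t)\|_{L^2}\le B$. The uniform bounds on
period cells show that $U_n(t)\to U(t)$ in $\mathcal S'$. Since $a+1<2^*$,
we also have $F(U_n)\to F(U)$ in $L^1_{\rm loc}$. Therefore
\begin{equation}\label{limit}
i\partial_tU+\Delta U=\ind_{\mathcal I}F(U),
\end{equation}
and $U\in L^\rho(\mathcal I\times\R^d)$ by Fatou's lemma.

Let $W$ be given by Theorem \ref{Euc} with $W_0=U(0)$. We claim that $U=W$
on $\mathcal I$. Since $\rho=2(a+1)$, we have
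$F(U)-F(W)\in L^2(\mathcal I\times\R^d)$. By Duhamel's formula and the
Euclidean Strichartz estimates, $U-W\in C_tL^2_x\cap L^{p_*}_{t,x}$ on
compact subintervals of $\mathcal I$. On such a subinterval, if $U=W$ at one
endpoint, then
\[
\|U-W\|_{L^{p_*}}\les\|F(U)-F(W)\|_{L^{p_*'}}
\les(\|U\|_{L^\rho}+\|W\|_{L^\rho})^a\|U-W\|_{L^{p_*}}.
\]
Subdividing proves the claim. In particular,
\begin{equation}\label{upper}
\|U\|_{L^\rho(\mathcal I\times\R^d)}\le\Lambda_0(B).
\end{equation}
Moreover, $\phi=\lim_{t\to-\infty}e^{-it\Delta}U(t)$ exists in $\dot H^1$.
This follows from Theorem \ref{Euc} if $\inf\mathcal I=-\infty$, and from
\eqref{limit} otherwise.

\smallskip\noindent\textbf{Step 2: lower bounds.}
Let $\Gamma\in\mathcal S(\R^d)$ be the kernel of the multiplier
$\chi(\xi)-\chi(2\xi)$, and put $\omega(t)=(\Gamma*U(t))(0)$. By
\eqref{frame}, $|\omega(0)|\ge c$, so $\|\nabla U(0)\|_{L^2}\gtrsim c$.
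Conservation of energy on $\mathcal I$ and the Sobolev inequality give
$c^2\les\|\nabla\phi\|_{L^2}^2+\|\nabla\phi\|_{L^2}^{2^*}$.

By \eqref{limit}, $|\omega'|\le C(B)$. Hence $|\omega|\ge c/2$ on a
subinterval of $\mathcal J$ whose length is bounded below in terms of $B$.
Also $|\omega(t)|\les\|U(t)\|_{L^\rho}$. We conclude that
\begin{equation}\label{lower}
\|\nabla\phi\|_{L^2}\ge2c_1,\qquad
\|U\|_{L^\rho(\mathcal J\times\R^d)}\ge c_2.
\end{equation}

\smallskip\noindent\textbf{Step 3: the profile $\phi$ is present at time $0$.}
Let $\psi$ be $\mathbb C^d$-valued with
$\widehat\psi\in C_c^\infty(\R^d\setminus\{0\})$, and put
$v_n(t)=S(t-t_n)\Pi_{N_n,x_n}\psi$. We claim that
\begin{equation}\label{weak}
\jb{\nabla u_n(0),v_n(0)}\longrightarrow\jb{\nabla\phi,\psi}.
\end{equation}
Constants in this step may depend on $\psi$, $B$ and $j_*$. For $\Theta\ge1$
let $t_n'=t_n-\Theta N_n^{-2}$. Unfolding the periodization gives
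\[
\jb{\nabla u_n(t_n'),v_n(t_n')}
=\jb{\nabla U_n(-\Theta),e^{-i\Theta\Delta}\psi}
\longrightarrow\jb{\nabla e^{i\Theta\Delta}U(-\Theta),\psi}.
\]
The right-hand side tends to $\jb{\nabla\phi,\psi}$ as $\Theta\to\infty$.
Let $J_n=[0,t_n']$, taken to be empty if $t_n'<0$. By the equation for
$u_n^\circ$, it suffices to prove that
\begin{equation}\label{vanish}
\lim_{\Theta\to\infty}\limsup_{n\to\infty}
\Big|\int_{J_n}\jb{\nabla F(u_n),v_n}\,dt\Big|=0.
\end{equation}

The integral is a sum of two terms $\int_{J_n}\jb{A\tilde w,v_n}dt$ with
$w=\nabla u_n$. Here $A$ is supported in $J_n$, and
$\|A\|_\Pot+\|w\|_{\Y^0(J_n)}\les1$ by Lemma \ref{coef}. The frequencies of
$v_n$ are comparable to $N_n$, and $\|v_n\|_V\les1$. Fix $L$ and split
$A=\sum_RA_R$ into three parts.

The part $R\le L$ contributes
$\les\|P_{\le L}A\|_{L^1_tL^\infty_x}\les L^{d/r}|I_n|^{1-1/r}$, which tends
to $0$.

The part $L<R<N_n/L$ contributes $O(L^{-\kappa})$, by summing \eqref{dyad}.

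For $R\ge N_n/L$, only the frequencies $O(R\vee N_n)$ of $w$ matter. By
H\"older's inequality and Lemma \ref{str}, this part contributes
\[
\les\sum_{R\ge N_n/L}R^{-2\sigma}(R\vee N_n)^\sigma\|v_n\|_{L^p(J_n)}
\les L^{2\sigma}N_n^{-\sigma}\|v_n\|_{L^p(J_n)}.
\]
On $J_n$ we have $\Theta N_n^{-2}\le|t-t_n|\le|I_n|$. Interpolating Lemma
\ref{ext} with \eqref{BD} at an exponent $p_0\in(p_*,p)$, we obtain
\[
N_n^{-\sigma}\|v_n\|_{L^p(J_n)}\les(|I_n|^{1/2}+\Theta^{-1/2})^{1-p_0/p}.
\]
Letting $n\to\infty$, then $\Theta\to\infty$, then $L\to\infty$ proves
\eqref{vanish}, and hence \eqref{weak}.

\smallskip\noindent\textbf{Step 4: counting classes of frames.}
We restore the index $j$. We may assume that, for each pair $j,j'$, the
quantity
\[
\big|\log(N_n^j/N_n^{j'})\big|+(N_n^j)^2|t_n^j-t_n^{j'}|
+N_n^j\operatorname{dist}(x_n^j,x_n^{j'})
\]
either stays bounded or tends to infinity. Boundedness is an equivalence
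relation on $\{1,\dots,j_*\}$. By \eqref{lower}, we can choose $\psi^j$ as
in Step 3 with $\|\psi^j\|_{L^2}=1$ and
$|\jb{\nabla\phi^j,\psi^j}|\ge c_1$.

Let $j$ and $j'$ be inequivalent. We claim that
\[
\jb{v_n^j(0),v_n^{j'}(0)}
=\jb{v_n^j(t_n^{j'}),\Pi_{N_n^{j'},x_n^{j'}}\psi^{j'}}\longrightarrow0.
\]
If the scales separate, the Fourier supports are eventually disjoint. If the
scales are comparable and the rescaled times separate, use Lemma \ref{ext},
$|I_n|\to0$ and $\|\Pi_{N,x}\psi\|_{L^1}\les N^{-d/2}$. In the remaining
case, both functions are periodizations of rescaled functions from a bounded
subset of $\mathcal S$, and the rescaled distance between their centres
tends to infinity. This proves the claim.

Take one index from each class. The corresponding $v_n^j(0)$ are
asymptotically orthonormal. By Bessel's inequality for $\nabla u_n(0)$ and
\eqref{weak}, there are at most $B^2/c_1^2$ classes.

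\smallskip\noindent\textbf{Step 5: counting frames in a class.}
Fix $j$, and let $j'$ be equivalent to $j$. We may assume that the relative
scale, time and position of the two frames converge. Then
\[
U^{j'}(t,x)=\lambda^{\frac{d-2}2}U^j(\lambda^2t+t_*,\lambda x+x_*)
\]
for some $\lambda>0$, $t_*$ and $x_*$. This change of variables preserves
the $L^\rho$-norm. It maps $\mathcal J^{j'}$ to the interval
$\lim_n(N_n^j)^2(I_n^{j'}-t_n^j)\subset\mathcal I^j$. For different $j'$
these intervals have disjoint interiors. By \eqref{upper} and \eqref{lower},
the class has at most $(\Lambda_0(B)/c_2)^\rho$ elements.

Thus $j_*\le B^2c_1^{-2}(\Lambda_0(B)/c_2)^\rho$, and the proof is complete.
\end{proof}

\begin{corollary}\label{apriori}
Let $u\in\Y^1_c(I)$ solve \eqref{forced}, with $|I|\le T$. If
$\sup_I\|u\|_{H^1}\le B$ and $[z]_{1,I}\le B$, then
$\|u\|_{\Y^1(I)}\le C(B,T)$.
\end{corollary}

\begin{proof}
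Using (Y4), divide $I$ into consecutive intervals $J$ such that
$\max(|J|,[z]_{1,J})=\delta$, except that the maximum may be smaller on the
last one. By (Y2) there are at most $1+T/\delta+(B/\delta)^q$ of them. Apply
Proposition \ref{main} on each, and sum.
\end{proof}

\subsection{SNLS in the energy space}
We construct solutions by the classical device of delaying a coefficient.
For $0\le h\le1$, write $u^h(t)=u((t-h)\vee0)$ and consider
\begin{equation}\label{delay}
u=S(t)u_0-i\D F(u)+\Psi[G(u^h)].
\end{equation}
For $h=0$ this is \eqref{mild}.

\begin{proposition}[Energy bound]\label{energy}
Let $\tau\le T$ be a stopping time, and let $u$ be an adapted solution of
\eqref{delay} with paths in $\Y^1_c([0,\tau])$. For $l\ge2$,
\[
\EE\sup_{t\le\tau}\E(u(t))^l\le C(l,T)\,\E(u_0)^l,
\]
uniformly in $h$ and $\tau$.
\end{proposition}

\begin{proof}
By stopping and monotone convergence, we may assume that $\|u\|_{H^1}$ is
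bounded by a constant. The functional $\E$ is $C^2$ on $H^1$, and its
derivatives are bounded on bounded sets. Put $G_j=f_j+g_ju^h$. We claim
that, for $t\le\tau$,
\begin{equation}\label{ito}
\E(u(t))=\E(u_0)-\sum_{j\ge0}\int_0^t\E'(u)[iG_j]\,d\beta_j
+\frac12\sum_{j\ge1}\int_0^t\E''(u)[iG_j,iG_j]\,dt'.
\end{equation}
Apply It\^o's formula to the finite-dimensional process $w=P_{\le N}u$. As
$N\to\infty$, the terms containing $G$ converge to those in \eqref{ito}, by
dominated convergence. Put $e_N=F(w)-P_{\le N}F(u)$. Since
$\E'(w)[i(\Delta w-F(w))]=0$, the only other term is
\[
\operatorname{Re}\int_0^t\jb{w+F(w),ie_N}\,dt'
+\operatorname{Re}\int_0^t\jb{\nabla w,i\nabla e_N}\,dt'.
\]
We show that it tends to $0$ pathwise. We have $w\to u$ in $L^\rho$ and
$2(a+1)\le\rho$. So $F(w)\to F(u)$ and $e_N\to0$ in $L^2_{t,x}$, which
handles the first integral. In the second, write
$e_N=(F(w)-F(u))+P_{>N}F(u)$ and move $P_{>N}$ onto $w$. By Lemma \ref{en},
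this integral is bounded by a random constant, independent of $N$ and $L$,
times $\|P_{>N}u\|_{\Y^1}+\Rem_L(u,w)$. Letting $N\to\infty$ and then
$L\to\infty$ proves \eqref{ito}.

Write $|G|=(\sum_j|G_j|^2)^{1/2}$. By (H$_1$), Lemma \ref{bdd} and the
Sobolev embedding,
\[
\sum_j\|G_j\|_{H^1}^2+\big\||G|\big\|_{L^{a+2}}^{a+2}\les\E(u^h).
\]
The H\"older and Young inequalities now give
\[
\Big(\sum_j|\E'(u)[iG_j]|^2\Big)^{1/2}+\sum_j|\E''(u)[iG_j,iG_j]|
\les\E(u)+\E(u^h).
\]
Let $y(t)=\EE\sup_{t'\le t\wedge\tau}\E(u(t'))^l$. By \eqref{ito} and the
Burkholder--Davis--Gundy inequality,
$y(t)\les_{l,T}\E(u_0)^l+\int_0^ty(t')\,dt'$. Gronwall's inequality finishes
the proof.
\end{proof}

Let $u$ solve \eqref{delay} on $[0,T]$. Proposition \ref{energy} and Lemma
\ref{conv} bound the second moments of $\sup_t\|u(t)\|_{H^1}$ and of
$[\Psi[G(u^h)]]_{1,[0,T]}$. Corollary \ref{apriori} and Chebyshev's
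inequality then give
\begin{equation}\label{tight}
\PP\big(\|u\|_{\Y^1([0,T])}\ge K\big)\longrightarrow0
\quad\text{as }K\to\infty,
\end{equation}
uniformly in $h\in[0,1]$ and in $u_0$ from bounded subsets of $H^1$.

\begin{proof}[Proof of Theorem \ref{GWP}]
Whenever two processes are compared below, $\tau_K$ denotes the first time
$t$ at which one of their $\Y^1([0,t])$-norms reaches $K$, or $T$ if there
is no such time in $[0,T]$. We take $K$ large compared with the data.

\smallskip\noindent\textbf{Uniqueness.}
Let $u,v$ be solutions. The first bound in \eqref{stabE}, Lemmas \ref{conv}
and \ref{bdd}, and Gronwall's inequality give
\begin{equation}\label{L2}
\EE\|u-v\|_{\Y^0([0,\tau_K])}^2\les_{K,T}\|u_0-v_0\|_{L^2}^2.
\end{equation}
Pathwise uniqueness follows by letting $K\to\infty$.

\smallskip\noindent\textbf{The delayed equation.}
Let $h>0$, and suppose that \eqref{delay} has been solved on $[0,lh]$ for an
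integer $l\ge0$. Then
\[
z=S(t)u_0+\Psi[\ind_{[0,(l+1)h]}G(u^h)]
\]
is a known adapted process with paths in $\Y^1_c$. Let $u$ be the maximal
solution of \eqref{forced}, which is adapted by Proposition \ref{exist}. On
the event $\{\tau^*\le(l+1)h\}$, the norm $\|u(t)\|_{H^1}$ is unbounded on
$[0,\tau^*)$, by Proposition \ref{exist}(ii) and Corollary \ref{apriori}.
Apply Proposition \ref{energy} up to the minimum of $(l+1)h$ and the first
time at which $\|u\|_{H^1}$ reaches $B$. Letting $B\to\infty$ shows that
this event has probability zero. By induction, \eqref{delay} has a global
solution. We call it $u_n$ when $h=\frac1n$.

\smallskip\noindent\textbf{Removing the delay.}
Equation \eqref{delay}, in differential form in $H^{-1}$, and Proposition
\ref{energy} give $\EE\|u_n(t)-u_n^{1/n}(t)\|_{H^{-1}}^2\les n^{-1}$ for
$t\le T$. Here constants may depend on $u_0$ and $T$. Interpolating with the
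$H^1$ bound, we get $\EE\|u_n(t)-u_n^{1/n}(t)\|_{L^2}^2\les n^{-1/2}$. For
$n'\ge n$, let $y(t)=\EE\|u_n-u_{n'}\|_{\Y^0([0,t\wedge\tau_K])}^2$. As in
the proof of \eqref{L2},
\[
y(t)\les_Kn^{-1/2}+\int_0^ty(t')\,dt',
\]
and so $y(T)\les_Kn^{-1/2}$. By \eqref{tight}, $\PP(\tau_K<T)\to0$ as
$K\to\infty$, uniformly in $n$ and $n'$. Hence $u_n$ converges in
probability in $C([0,T];L^2)$ to an adapted process $u$.

Pass to an almost surely convergent subsequence. By (Y3) and Fatou's lemma,
\[
\PP(\|u\|_{\Y^1([0,T])}>K)\le\sup_n\PP(\|u_n\|_{\Y^1([0,T])}>K).
\]
So \eqref{tight} gives $u\in\Y^1_c([0,T])$ almost surely. By interpolation,
$F(u_n)\to F(u)$ in probability in $C([0,T];L^1)$. By Lemma \ref{bdd}, the
stochastic convolutions converge in probability in $C([0,T];L^2)$. Thus $u$
solves \eqref{mild} on $[0,T]$. Since $T$ is arbitrary, uniqueness yields a
global solution. Proposition \ref{energy} gives (i).

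\smallskip\noindent\textbf{Proof of (ii).}
Let $v$ be the solution with data $v_0$. The second bound in \eqref{stabE},
Lemma \ref{conv}, (H$_1$), Gronwall's inequality and \eqref{L2} give
\[
\EE\|u-v\|_{\Y^1([0,\tau_K])}^2\les_{K,T}\|u_0-v_0\|_{H^1}^2
+\EE\big[K^2\wedge\|P_{>L}u\|_{\Y^1([0,T])}^2\big]
+L^d\|u_0-v_0\|_{L^2}^{2\eps_0}.
\]
Let $v_0\to u_0$ in $H^1$, and then let $L\to\infty$. Finally let
$K\to\infty$, using \eqref{tight}.

\smallskip\noindent\textbf{Proof of (iii).}
We are now also in setting (A), with $s_0=1$. Consider a step in the
construction of $u_n$, and suppose that $u_n\in\Y^s_c([0,l/n])$. Then
$z\in\Y^s_c$ by Lemma \ref{conv}. The maximal $\Y^s$-solution agrees with
$u_n$ by uniqueness. By the second bound in \eqref{stabA}, it cannot blow up
at or before time $(l+1)/n$. So $u_n\in\Y^s_c([0,T])$ by induction.

Stop $u_n$ when its $\Y^1$-norm reaches $K$ or its $\Y^s$-norm reaches $K'$.
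The same bound, Lemma \ref{conv} and Gronwall's inequality control the
second moment of the stopped $\Y^s$-norm, uniformly in $n$ and $K'$. Let
$K'\to\infty$. Together with \eqref{tight}, this shows that
$\|u_n\|_{\Y^s([0,T])}$ is bounded in probability. The claim follows from
(Y3).
\end{proof}

\end{document}
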